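\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{{\sc Lemma}}[section]
\newtheorem{corollary}[lemma]{{\sc Corollary}}
\newtheorem{proposition}[lemma]{{\sc Proposition}}
\newtheorem{theorem}[lemma]{{\sc Theorem}}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{{\sc Remark}}
\numberwithin{equation}{section}

\def\Gg{{\mathfrak g}}
\def\BB{{\mathbf B}}
\def\BD{{\mathbf D}}
\def\BE{{\mathbf E}}
\def\BF{{\mathbf F}}
\def\BQ{{\mathbf Q}}
\def\BZ{{\mathbf Z}}
\def\CS{{\mathcal S}}
\def\DD{{\mathcal D}}
\def\zD{{}^0\!D}
\def\zhD{{}^0\!\hat D}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Mod}{Mod}

\begin{document}
\title[Differential operators on a quantized flag manifold]
{A short proof of Tanisaki's description of differential operators on a quantized flag manifold}
\author{Claude}
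\date{Autonomous unpublished manuscript}

\begin{abstract}
Tanisaki described the differential operators on the big cell of a quantized flag manifold by means of the quantum Weyl algebra, and showed that the global ring is free over its even subrings. We give a short proof of both results. The key step is to apply an operator to the powers of one coordinate function and to separate the even and odd parts of a Laurent polynomial.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{}
Let $\Gg$ be a complex simple Lie algebra with weight lattice $\Lambda$, and let $U=U_q(\Gg)$ be its quantized enveloping algebra over $\BF=\BQ(q^{1/N})$. The quantized flag manifold is the non-commutative projective scheme attached to a $\Lambda$-graded $U$-module algebra $A$ (see \cite{LR}). Its theory of $D$-modules, as developed in \cite{TBB}, \cite{T1}, is based on a ring $D\subset\End_\BF(A)$. This ring is generated by the left multiplications $\ell_\varphi$ ($\varphi\in A$), the operators $\partial_u$ giving the action of $u\in U$, and the grading operators $\sigma_\lambda$ ($\lambda\in\Lambda$).

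The structure of $D$ was determined by Tanisaki in \cite{T}. Put $U^1=U$, and let $U^2$ be the subalgebra generated by the elements $e_i$, $f_ik_i$, $k_{2\lambda}$. For $a,b\in\{1,2\}$ let $D^{ab}$ be the subalgebra of $D$ obtained by allowing only $u\in U^a$ and $\lambda\in b\Lambda$ among the generators. Then \cite[Theorem 4.1]{T} asserts that
\begin{equation}\label{eq:global}
\begin{split}
D^{a1}&\cong D^{a2}\otimes_{\BF[\sigma_{2\Lambda}]}\BF[\sigma_\Lambda]
\cong\BF[\sigma_\Lambda]\otimes_{\BF[\sigma_{2\Lambda}]}D^{a2},\\
D^{1b}&\cong D^{2b}\otimes_{U^2}U\cong U\otimes_{U^2}D^{2b}.
\end{split}
\end{equation}
The ring $\BD$ of differential operators on the big cell contains the quantum Weyl algebra $\BB$ of \cite{Jo0}, \cite{JoB}, \cite{Kas}, and the elements $t_\lambda=\partial_{k_\lambda}\sigma_{-\lambda}$ (see Remark \ref{rem:sign} for the sign). By \cite[Theorem 5.1, Corollary 5.3]{T},
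\begin{equation}\label{eq:local}
\BD\cong(\BB\otimes_{\BF[t_{2\Lambda^+}]}\BF[t_\Lambda])\otimes\BF[\sigma_\Lambda]
\cong(\BF[t_\Lambda]\otimes_{\BF[t_{2\Lambda^+}]}\BB)\otimes\BF[\sigma_\Lambda].
\end{equation}
The other charts of the standard covering are reduced to the big cell by the braid group action \cite[4.2]{T1}.

The aim of this paper is to give a simpler proof of \eqref{eq:global} and \eqref{eq:local}. In both, the difficulty is to show that different classes of $\Lambda/2\Lambda$ contribute linearly independent terms. In \cite{T} this is done by a method modelled on one of Joseph's. A relation is moved into the locally finite part for the adjoint action. After localizing and filtering, it produces a finite-dimensional submodule of a dual Verma module of non-integral weight, and this is excluded by central characters. Then \eqref{eq:local} is deduced from \eqref{eq:global}.

We prove \eqref{eq:local} first, by a direct computation. The big cell has a coordinate function $\xi_i$ for each simple root $\alpha_i$. Apply an operator to $\psi\xi_i^n$, with $\psi$ fixed and $n$ varying. An element of $\BB$ produces only \emph{even} powers of $q_i^{-n}$, whereas $t_\lambda$ produces the power $\langle\lambda,\alpha_i^\vee\rangle$. The parities of these integers determine $\lambda$ modulo $2\Lambda$, and the independence follows. Then \eqref{eq:global} is a formal consequence. No Verma modules, central characters or local finiteness theorems are needed. We use the $R$-matrix, the fact that $A$ is a domain, and the basic properties of the localization which defines $\BD$.

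Some ingredients are borrowed. Lemma \ref{lem:comm} is a standard commutation rule, and Proposition \ref{prop:gen} is essentially \cite[Proposition 3.2]{T}. We prove both. For the second part of the proposition, one commutator replaces the additional $R$-matrix relations used in \cite{T}. The splitting off of $\BF[\sigma_\Lambda]$ follows \cite[3.4]{T}. The parity argument is in the spirit of Dedekind's lemma on characters; for $q$-differential operators in one variable compare \cite{IM}.

\subsection{}
Sections 2 and 3 fix the notation and give spanning sets for $\BD$. We prove \eqref{eq:local} in Section 4 and \eqref{eq:global} in Section 5. Section 6 is an application and is not needed for these proofs. There we recover the equivalence of categories of \cite[Theorem 6.4]{T}, without using the braid group action or the patching theorem of \cite{LR}.

\subsection{}
Throughout, $q$ is an indeterminate, as in the theorems quoted above. Unadorned tensor products are over $\BF$, and we write $\Delta(u)=\sum u_{(0)}\otimes u_{(1)}$. For a submonoid $L\subset\Lambda$ we put $t_L=\{t_\lambda\mid\lambda\in L\}$ and denote its linear span by $\BF[t_L]$; similarly for $\sigma$. We fix a set $\Gamma\ni0$ of representatives for $\Lambda/2\Lambda$.

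\section{Quantum groups and coordinate algebras}
\subsection{}
Let $\alpha_i$, $\alpha_i^\vee$, $\varpi_i$ ($i\in I$) be the simple roots, simple coroots and fundamental weights. Let $\Lambda^+$ and $Q^+$ be the monoids generated by the $\varpi_i$ and by the $\alpha_i$ respectively, and let $W$ be the Weyl group. The invariant form is normalized so that short roots have square length $2$, and $N$ is a positive integer with $N(\Lambda,\Lambda)\subset\BZ$. Put $q_i=q^{(\alpha_i,\alpha_i)/2}$.

The algebra $U$ has generators $e_i$, $f_i$ and $k_\lambda$ ($\lambda\in\Lambda$), where $k_0=1$ and $k_\lambda k_\mu=k_{\lambda+\mu}$. With $k_i=k_{\alpha_i}$, they satisfy the quantum Serre relations and
\begin{gather*}
k_\lambda e_i=q^{(\lambda,\alpha_i)}e_ik_\lambda,\quad
k_\lambda f_i=q^{-(\lambda,\alpha_i)}f_ik_\lambda,\quad
e_if_j-f_je_i=\delta_{ij}\frac{k_i-k_i^{-1}}{q_i-q_i^{-1}},\\
\Delta(k_\lambda)=k_\lambda\otimes k_\lambda,\quad
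\Delta(e_i)=e_i\otimes1+k_i\otimes e_i,\quad
\Delta(f_i)=f_i\otimes k_i^{-1}+1\otimes f_i.
\end{gather*}
The antipode is denoted by $S$. The elements $f_i'=f_ik_i$ satisfy
\begin{equation}\label{eq:fe}
\Delta(f'_i)=f'_i\otimes1+k_i\otimes f'_i,\qquad
f'_ie_j-q^{(\alpha_i,\alpha_j)}e_jf'_i=\delta_{ij}\,q_i^2\,\frac{1-k_i^2}{q_i-q_i^{-1}}.
\end{equation}
Let $U^+$ and $U^-$ be the subalgebras generated by the $e_i$ and by the $f_i$ respectively. Looking at generators we find
\begin{equation}\label{eq:coideal}
\Delta(U^+)\subset U\otimes U^+,\quad
\Delta(U^2)\subset U\otimes U^2,\quad
U=\sum_{\lambda\in\Gamma}U^2k_\lambda=\sum_{\lambda\in\Gamma}k_\lambda U^2.
\end{equation}

Weight spaces are indicated by subscripts. Choose bases $\{x_r\}$ of $U^+$ and $\{y_r\}$ of $U^-$ which are dual for the Drinfeld pairing, with $x_r$ of weight $\beta_r$, $y_r$ of weight $-\beta_r$, and $x_0=y_0=1$. For finite-dimensional $U$-modules $V$, $V'$ which are sums of weight spaces, the $R$-matrix
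\begin{equation}\label{eq:R}
V'\otimes V\to V\otimes V',\qquad
v'\otimes v\mapsto q^{-(\mu,\mu')}\sum_r y_rv\otimes x_rv'
\quad(v\in V_\mu,\ v'\in V'_{\mu'})
\end{equation}
is a homomorphism of $U$-modules \cite[Theorem 7.3]{Ja}.

\subsection{}
Let $A=\bigoplus_{\nu\in\Lambda^+}A(\nu)$ be the algebra of right $U^-$-invariants in the quantized coordinate algebra of the simply connected group of $\Gg$. We need the following properties (see \cite{Jo0}, \cite{TBB}). The algebra $A$ is a graded domain and a left $U$-module algebra. The $U$-module $A(\nu)$ is finite-dimensional and irreducible, with highest weight $\nu$. Its highest weight vector $c_\nu$ can be normalized so that $c_\nu c_{\nu'}=c_{\nu+\nu'}$.

\begin{lemma}\label{lem:comm}
For $\varphi\in A(\nu)_\mu$ and $\psi\in A(\nu')_{\mu'}$ we have
\[
\psi\varphi=q^{(\nu,\nu')-(\mu,\mu')}\sum_r(y_r\cdot\varphi)(x_r\cdot\psi).
\]
\end{lemma}
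\begin{proof}
By \eqref{eq:R} both sides define $U$-module maps $A(\nu')\otimes A(\nu)\to A(\nu+\nu')$. They agree on $c_{\nu'}\otimes c_\nu$, which spans the weight space of weight $\nu+\nu'$. So the image of their difference is a proper submodule of $A(\nu+\nu')$, and is zero.
\end{proof}

Take first $\psi=c_\lambda$, and then $\varphi=c_\lambda$. For $\lambda\in\Lambda^+$ and $\chi\in A(\nu)_\mu$ we get
\begin{gather}
\chi c_\lambda=q^{(\lambda,\mu-\nu)}c_\lambda\chi,\label{eq:normal}\\
\sum_r(y_r\cdot c_\lambda)(x_r\cdot\chi)=q^{(\lambda,\mu-\nu)}\chi c_\lambda
=q^{(2\lambda,\mu-\nu)}c_\lambda\chi.\label{eq:twice}
\end{gather}

\section{Differential operators and their localization}
\subsection{}
The generators of $D$ act on $\psi\in A(\nu)$ by
\[
\ell_\varphi(\psi)=\varphi\psi,\qquad\partial_u(\psi)=u\cdot\psi,\qquad
\sigma_\lambda(\psi)=q^{(\lambda,\nu)}\psi.
\]
The maps $\ell$, $\partial$, $\sigma$ are multiplicative, and for $\varphi\in A(\nu)$ we have
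\begin{equation}\label{eq:exch}
\partial_u\ell_\varphi=\sum\ell_{u_{(0)}\cdot\varphi}\partial_{u_{(1)}},\qquad
\sigma_\lambda\ell_\varphi=q^{(\lambda,\nu)}\ell_\varphi\sigma_\lambda,\qquad
\sigma_\lambda\partial_u=\partial_u\sigma_\lambda.
\end{equation}
By \eqref{eq:coideal}, $D^{ab}$ is spanned by the products $\ell_\varphi\partial_u\sigma_\mu$ with $\varphi\in A$, $u\in U^a$, $\mu\in b\Lambda$. It is graded by the degree of $\varphi$.

The operator $t_\lambda=\partial_{k_\lambda}\sigma_{-\lambda}$ is the algebra automorphism of $A$ which acts on $A(\nu)_\mu$ by $q^{(\lambda,\mu-\nu)}$. Thus \eqref{eq:twice} says that
\begin{equation}\label{eq:rel}
\ell_{c_\lambda}t_{2\lambda}=\sum_r\ell_{y_r\cdot c_\lambda}\partial_{x_r}
\qquad(\lambda\in\Lambda^+).
\end{equation}
The sum is finite because $\dim A(\lambda)<\infty$.

\subsection{}
For $w\in W$ let $\CS_w$ be the set of non-zero elements of the lines $A(\nu)_{w^{-1}\nu}$ ($\nu\in\Lambda^+$). We recall the foundational facts on localization from \cite{Jo0}, \cite[1.2]{LRD} and \cite[Proposition 5.1, Lemma 5.7]{TBB}. The set $\CS_w$ is a two-sided Ore set in $A$ and, through $\ell$, in $D$. Both rings embed in their localizations. Put
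\[
\hat A=\CS_1^{-1}A,\qquad \hat D=\CS_1^{-1}D.
\]
Then $\hat A$ is a $\Lambda$-graded domain and a $U$-module algebra, and $U$ preserves its grading. The graded ring $\hat D$ acts faithfully on $\hat A$. The formulas for $\ell_\varphi$, $\partial_u$, $\sigma_\lambda$ and the relations \eqref{eq:exch} remain valid for $\varphi,\psi\in\hat A$.

The rings of functions and of differential operators on the big cell are, by definition,
\[
R=\hat A(0),\qquad\BD=\hat D(0).
\]
The elements $c_\nu\in\hat A$ are now defined for all $\nu\in\Lambda$. They are invertible, killed by the $e_i$ and fixed by the $t_\lambda$, and $\hat A(\nu)=Rc_\nu=c_\nu R$.

The ring $\BD$ is spanned by the products $\ell_\varphi\partial_u\sigma_\mu$ with $\varphi\in R$, and the $\sigma_\mu$ are central in it. Let $\BD^{22}$ be the subalgebra spanned by those products in which $u\in U^2$ and $\mu\in2\Lambda$. Let $\BB$ be the subalgebra generated by the $\ell_\varphi$ ($\varphi\in R$) and the $\partial_{e_i}$. By \eqref{eq:coideal}, $\BB$ is spanned by the $\ell_\varphi\partial_x$ with $\varphi\in R$ and $x\in U^+$. The $t_\lambda$ normalize $\BB$, so we have subalgebras
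\[
\BE^a=\sum_{\lambda\in a\Lambda}\BB t_\lambda=\sum_{\lambda\in a\Lambda}t_\lambda\BB\qquad(a=1,2).
\]
Checking on generators gives
\begin{equation}\label{eq:rightc}
P(\psi c_\nu)=P(\psi)c_\nu\qquad(P\in\BE^1,\ \psi\in R,\ \nu\in\Lambda).
\end{equation}
In particular $\BE^1$ acts faithfully on $R$.

\begin{remark}\label{rem:dual}
By \cite[Proposition 4.5]{TBB}, $R$ is the graded dual of $U^+$. That is, $R=\bigoplus_{\beta\in Q^+}R_{-\beta}$, $R_0=\BF$, and the action $U^+_\beta\times R_{-\beta}\to R_0$ is a perfect pairing. This identifies $\BB$, $\BE^a$, $\BD$ with the algebras $\BB_q$, $\BE_q^a$, $\BD_q$ of \cite{T}. Apart from this comparison, we use the duality only in Section 6.
\end{remark}

\begin{proposition}\label{prop:gen}
\begin{itemize}
\item[(i)] We have $t_{2\lambda}\in\BB$ for $\lambda\in\Lambda^+$.
\item[(ii)] We have $\BD^{22}=\BE^2\,\BF[\sigma_{2\Lambda}]$ and $\BD=\BE^1\,\BF[\sigma_\Lambda]$.
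\end{itemize}
\end{proposition}
\begin{proof}
(i) Multiply \eqref{eq:rel} on the left by $\ell_{c_\lambda}^{-1}$, and note that $c_\lambda^{-1}(y_r\cdot c_\lambda)\in R$.

(ii) The algebra $C=\BE^2\,\BF[\sigma_{2\Lambda}]\subset\BD^{22}$ contains $\BB$, the $\sigma_{2\lambda}$ and the elements $\partial_{k_{2\lambda}}=t_{2\lambda}\sigma_{2\lambda}$. For the first equality it remains to prove $\partial_{f'_i}\in C$. Put
\[
\kappa(P)=\partial_{k_i}P\partial_{k_i}^{-1},\qquad
\delta(P)=\partial_{f'_i}P-\kappa(P)\partial_{f'_i}.
\]
Then $\kappa(\BB)=\BB$ and $\delta(PP')=\delta(P)P'+\kappa(P)\delta(P')$. By \eqref{eq:fe} and \eqref{eq:exch} we have $\delta(\ell_\varphi)=\ell_{f'_i\cdot\varphi}\in C$ for $\varphi\in R$, and $\delta(\partial_{e_j})\in\BF(1-\partial_{k_i^2})\subset C$. Hence $\delta(\BB)\subset C$. By (i) we obtain
\[
(1-q_i^{-2})\,\partial_{f'_i}t_{2\varpi_i}=\delta(t_{2\varpi_i})\in C,
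\]
and therefore $\partial_{f'_i}\in C$. The second equality follows from the first by \eqref{eq:coideal}, since $\partial_{k_\lambda}=t_\lambda\sigma_\lambda$.
\end{proof}

\section{The ring on the big cell}
\subsection{}
The following theorem contains \eqref{eq:local}.

\begin{theorem}\label{thm:local}
\begin{itemize}
\item[(i)] The set $t_{2\Lambda^+}$ is a two-sided Ore set in $\BB$, with ring of fractions $\BE^2$.
\item[(ii)] For $a=1,2$, multiplication gives bijections
\[
\BB\otimes_{\BF[t_{2\Lambda^+}]}\BF[t_{a\Lambda}]\longrightarrow\BE^a
\longleftarrow\BF[t_{a\Lambda}]\otimes_{\BF[t_{2\Lambda^+}]}\BB.
\]
\item[(iii)] We have $\BE^1=\bigoplus_{\lambda\in\Gamma}\BE^2t_\lambda=\bigoplus_{\lambda\in\Gamma}t_\lambda\BE^2$. Hence
\[
\BE^1\cong\BE^2\otimes_{\BF[t_{2\Lambda}]}\BF[t_\Lambda]\cong\BF[t_\Lambda]\otimes_{\BF[t_{2\Lambda}]}\BE^2.
\]
\item[(iv)] Multiplication gives an algebra isomorphism $\BE^1\otimes\BF[\sigma_\Lambda]\to\BD$.
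\end{itemize}
\end{theorem}

\subsection{}
For $i\in I$ put $\xi_i=(f_i\cdot c_{\varpi_i})c_{\varpi_i}^{-1}\in R_{-\alpha_i}$. Then $e_j\cdot\xi_i=\delta_{ij}$, so $\xi_i\neq0$. Moreover
\begin{equation}\label{eq:txi}
t_\lambda(\psi\xi_i^n)=q_i^{-n\langle\lambda,\alpha_i^\vee\rangle}\,t_\lambda(\psi)\xi_i^n
\qquad(\psi\in\hat A,\ n\geq0).
\end{equation}
In particular the $t_\lambda$ act on products of the $\xi_i$ through distinct characters of $Q^+$, so $\BF[t_\Lambda]$ is the group algebra of $\Lambda$.

\begin{lemma}\label{lem:even}
Let $i\in I$, $b\in\BB$ and $\psi\in\hat A$. For each sufficiently large integer $M$ there is a polynomial $g(z)$ with coefficients in $\hat A$ such that
\[
b(\psi\xi_i^n)\,\xi_i^M=g(q_i^{-2n})\,\xi_i^n\qquad\text{for all }n\geq0.
\]
\end{lemma}
\begin{proof}
We may assume $b=\ell_\varphi\partial_x$ with $\varphi\in R$ and $x\in U^+$. Then
\[
b(\psi\xi_i^n)=\sum\varphi\,(x_{(0)}\cdot\psi)(x_{(1)}\cdot\xi_i^n),
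\]
where by \eqref{eq:coideal} we can take each $x_{(1)}$ to be a monomial in the $e_j$. The twisted Leibniz rule gives
\[
e_j\cdot\xi_i^n=\delta_{ij}\,\frac{1-q_i^{-2n}}{1-q_i^{-2}}\,\xi_i^{n-1}\quad(n\geq1),\qquad e_j\cdot1=0.
\]
So only the monomials $x_{(1)}=e_i^m$ contribute. For these, and for $M\geq m$,
\[
(e_i^m\cdot\xi_i^n)\,\xi_i^M=
\Bigl(\prod_{s=0}^{m-1}\frac{1-q_i^{2s}q_i^{-2n}}{1-q_i^{-2}}\Bigr)\xi_i^{M-m}\,\xi_i^n.
\]
This holds for all $n\geq0$, since both sides vanish when $n<m$.
\end{proof}

\begin{proposition}\label{prop:indep}
The elements $t_\lambda\sigma_\mu$ $(\lambda\in\Gamma,\ \mu\in\Lambda)$ are linearly independent in the left $\BB$-module $\BD$.
\end{proposition}
\begin{proof}
Suppose first that $\sum_\mu P_\mu\sigma_\mu=0$ with $P_\mu\in\BE^1$. Apply this to $\psi c_\nu$ with $\psi\in R$. By \eqref{eq:rightc} we get $\sum_\mu q^{(\mu,\nu)}P_\mu(\psi)=0$ for all $\nu\in\Lambda$. By the independence of characters each $P_\mu$ kills $R$, and so is zero.

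It remains to treat a relation $\sum_{\lambda\in\Gamma}b_\lambda t_\lambda=0$ with $b_\lambda\in\BB$. Fix $i\in I$ and $\psi\in\hat A$, and put $m_\lambda=\langle\lambda,\alpha_i^\vee\rangle$. Apply Lemma \ref{lem:even} to $b_\lambda$ and $t_\lambda(\psi)$, with one $M$ for all $\lambda$. By \eqref{eq:txi} we obtain polynomials $g_\lambda$ such that
\begin{equation}\label{eq:eval}
(b_\lambda t_\lambda)(\psi\xi_i^n)\,\xi_i^M=q_i^{-nm_\lambda}g_\lambda(q_i^{-2n})\,\xi_i^n\qquad(n\geq0).
\end{equation}
Sum over $\lambda$ and cancel $\xi_i^n$ in the domain $\hat A$. We see that the Laurent polynomial
\[
\sum_{\lambda\in\Gamma}z^{m_\lambda}g_\lambda(z^2)
\]
vanishes at the infinitely many points $z=q_i^{-n}$ of $\BF$. It is therefore zero, and so are its even and odd parts. Evaluate these two parts at $z=1$, use \eqref{eq:eval} for $n=0$, and cancel $\xi_i^M$. As $\psi$ was arbitrary, we get
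\[
\sum_{m_\lambda\ \mathrm{even}}b_\lambda t_\lambda=0=\sum_{m_\lambda\ \mathrm{odd}}b_\lambda t_\lambda.
\]
These are relations of the original form, so we may split them again using the other $i\in I$ in turn. An element of $\Gamma$ is determined by the parities of the numbers $\langle\lambda,\alpha_i^\vee\rangle$ ($i\in I$). We thus end with $b_\lambda t_\lambda=0$ for every $\lambda$, that is, $b_\lambda=0$.
\end{proof}

\subsection{}
We now prove Theorem \ref{thm:local}. By Proposition \ref{prop:gen} (i), the set $t_{2\Lambda^+}$ lies in $\BB$. In $\BB\otimes_{\BF[t_{2\Lambda^+}]}\BF[t_\Lambda]$ we have
\[
b\otimes t_{\lambda+2\mu}=bt_{2(\mu+\eta)}\otimes t_{\lambda-2\eta}
\qquad\text{whenever }\mu+\eta\in\Lambda^+.
\]
So every element of this tensor product has the form $\sum_{\lambda\in\Gamma}b_\lambda\otimes t_{\lambda-2\eta}$ for some $\eta\in\Lambda^+$. With $2\Lambda$ in place of $\Lambda$, only the term $\lambda=0$ occurs. Its image in $\BE^1$ is
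\begin{equation}\label{eq:nf}
\Bigl(\sum_{\lambda\in\Gamma}b_\lambda t_\lambda\Bigr)t_{-2\eta}.
\end{equation}
By Proposition \ref{prop:indep} this vanishes only if all $b_\lambda$ do. This proves the right-handed halves of (ii) and (iii). The left-handed halves follow in the same way, because the $t_\lambda$ normalize $\BB$.

In particular, every element of $\BE^2$ can be written both as $bt_{2\eta}^{-1}$ and as $t_{2\eta}^{-1}b'$, with $b,b'\in\BB$ and $\eta\in\Lambda^+$. This is (i). The map in (iv) is surjective by Proposition \ref{prop:gen} (ii), and injective by the first paragraph of the proof of Proposition \ref{prop:indep}. \qed

\begin{remark}\label{rem:sign}
Lemma \ref{lem:even} with $\psi=1$, together with \eqref{eq:txi}, shows that $t_\lambda\in\BB$ forces $\langle\lambda,\alpha_i^\vee\rangle\in2\BZ_{\geq0}$ for all $i$. Thus $t_\lambda\in\BB$ if and only if $\lambda\in2\Lambda^+$. In \cite{T} the symbol $t_\lambda$ is defined to be the inverse of our $t_\lambda$. This is a harmless slip of sign: \cite[Proposition 3.2 (i)]{T} agrees with our convention, and \cite[Theorem 5.1]{T} has to be read with it.
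\end{remark}

\section{The even subalgebras}
\begin{theorem}\label{thm:global}
For $a,b\in\{1,2\}$ we have
\begin{equation}\label{eq:dec}
D^{a1}=\bigoplus_{\mu\in\Gamma}D^{a2}\sigma_\mu=\bigoplus_{\mu\in\Gamma}\sigma_\mu D^{a2},\qquad
D^{1b}=\bigoplus_{\lambda\in\Gamma}D^{2b}\partial_{k_\lambda}=\bigoplus_{\lambda\in\Gamma}\partial_{k_\lambda}D^{2b}.
\end{equation}
Consequently the canonical maps from the four tensor products in \eqref{eq:global} are bijective.
\end{theorem}
\begin{proof}
The units $\partial_{k_\lambda}$ and $\sigma_\mu$ commute with each other and normalize every $D^{ab}$. They lie in $D^{22}$ when $\lambda,\mu\in2\Lambda$. Hence \eqref{eq:dec} holds with ordinary sums, and $D^{21}=\sum_\mu D^{22}\sigma_\mu$, $D^{12}=\sum_\lambda D^{22}\partial_{k_\lambda}$. All the sums in \eqref{eq:dec} will therefore be direct once we know that $\sum_{\lambda,\mu\in\Gamma}D^{22}\partial_{k_\lambda}\sigma_\mu$ is direct.

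This can be checked in each degree $\nu$. By Proposition \ref{prop:gen} (ii),
\[
\ell_{c_\nu}^{-1}D^{22}(\nu)\,\partial_{k_\lambda}\sigma_\mu\subset
\BD^{22}\,t_\lambda\sigma_{\lambda+\mu}=
\BE^2t_\lambda\cdot\BF[\sigma_{2\Lambda}]\sigma_{\lambda+\mu}.
\]
The map $(\lambda,\mu)\mapsto(\lambda,\lambda+\mu)$ permutes $(\Lambda/2\Lambda)^2$. So the spaces on the right are independent by Theorem \ref{thm:local} (iii), (iv), and \eqref{eq:dec} follows.

By \eqref{eq:coideal}, every element of $D^{2b}\otimes_{U^2}U$ has the form $\sum_{\lambda\in\Gamma}P_\lambda\otimes k_\lambda$. Hence \eqref{eq:dec} shows that $D^{2b}\otimes_{U^2}U\to D^{1b}$ is bijective. The other three maps are treated in the same way.
\end{proof}

\section{Application to $D$-modules}
\subsection{}
Let $\zD=A\otimes U\otimes\BF[\Lambda]$ be the graded algebra whose multiplication is given by \eqref{eq:exch}. We use the same symbols for its generators as for those of $D$. Let $p:\zD\to D$ be the natural surjection, and let $J$ be the two-sided ideal generated by the elements
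\[
\Omega(\varphi)=\sum_r\ell_{y_r\cdot\varphi}\partial_{x_rk_{-2\mu}}\sigma_{2\nu}
-\sum_r\ell_{(Sx_r)\cdot\varphi}\partial_{y_rk_{\beta_r}}\qquad(\varphi\in A(\nu)_\mu).
\]
By \cite[Lemma 4.1]{T1} we have $J\subset\Ker p$, so $\tilde D=\zD/J$ maps onto $D$. Note that $\Omega(c_\lambda)=0$ is the relation \eqref{eq:rel}.

A left $A$-module is called torsion if each of its elements is killed by $A(\nu)$ for all sufficiently dominant $\nu$. Let $\Mod(\DD)$ and $\Mod(\tilde\DD)$ be the categories of graded modules over $D$ and over $\tilde D$, modulo the torsion ones.

\begin{theorem}\label{thm:tors}
The kernel $K$ of $\tilde D\to D$ is torsion.
\end{theorem}

\subsection{}
In the proof we use two further known facts. The first concerns the adjoint action $\ad(u)(u')=\sum u_{(0)}u'Su_{(1)}$. If $u'\in U^2$ and $\eta$ is sufficiently dominant, then $\ad(U)(u'k_{-2\eta})$ is finite-dimensional \cite[7.1]{JoB}. The second is due to Joseph \cite{Jo0}, and we recall the argument given in \cite[Proposition 3.4]{T}.

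\begin{lemma}\label{lem:PBW}
The map $R\otimes U^+\to\BB$, $\varphi\otimes x\mapsto\ell_\varphi\partial_x$, is injective.
\end{lemma}
\begin{proof}
Given $\sum_r\varphi_r\otimes x_r\neq0$, choose $s$ with $\varphi_s\neq0$ and $\beta_s$ of minimal height. By Remark \ref{rem:dual} there is $\psi\in R_{-\beta_s}$ such that $x_r\cdot\psi=\delta_{rs}$ whenever $\varphi_r\neq0$. Then $\sum_r\ell_{\varphi_r}\partial_{x_r}$ sends $\psi$ to $\varphi_s\neq0$.
\end{proof}

Define $\zhD\supset\zD$ by replacing $A$ with $\hat A$. Each of its elements has the form $\ell_c^{-1}P$ with $c\in\CS_1$ and $P\in\zD$.

\begin{lemma}\label{lem:kill}
For each $P\in\Ker p$ there is $c\in\CS_1$ with $\ell_cP\in J$.
\end{lemma}
\begin{proof}
The set $\hat J=\bigcup_{c\in\CS_1}\ell_c^{-1}J$ is a left ideal of $\zhD$, and is stable under right multiplication by $\zD$. We first show that it is two-sided.

Fix $c=c_\lambda$ with $\lambda\in\Lambda^+$, and put $\gamma(X)=\ell_c^{-1}X\ell_c$. The elements $\partial_{e_i}$, $\partial_{k_\mu}$, $\sigma_\mu$ are eigenvectors of $\gamma$. By \eqref{eq:normal}, so are the $\ell_\varphi$ for homogeneous weight vectors $\varphi\in\hat A$. Moreover
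\[
\gamma(\partial_{f'_i})=q^{(\lambda,\alpha_i)}\partial_{f'_i}+\ell_{c^{-1}(f'_i\cdot c)}.
\]
Hence $\gamma$ is a locally finite automorphism of $\zhD$, and $\gamma^{-1}(X)$ is a linear combination of the $\gamma^n(X)$ with $n\geq0$. For $X\in J$ this gives $\ell_cX\ell_c^{-1}\in\hat J$. Thus $\hat J\ell_c^{-1}\subset\hat J$, and $\hat J$ is two-sided.

The proof of Proposition \ref{prop:gen} and the reduction to the form \eqref{eq:nf} used only \eqref{eq:exch} and \eqref{eq:rel}. They therefore apply to $\zhD/\hat J$. We may assume that $P$ is homogeneous of degree $\nu$, and we obtain
\[
\ell_{c_\nu}^{-1}Pt_{2\eta}\equiv\sum_{\lambda\in\Gamma,\ \mu\in\Lambda}b_{\lambda\mu}t_\lambda\sigma_\mu\pmod{\hat J}
\]
for some $\eta\in\Lambda^+$ and $b_{\lambda\mu}\in R\otimes U^+$. The right-hand side maps to zero in $\BD$. By Proposition \ref{prop:indep} and Lemma \ref{lem:PBW} all $b_{\lambda\mu}$ vanish. Hence $P\in\hat J$.
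\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tors}]
Let $P\in\Ker p$. We must show that $\ell_{A(\nu)}P\subset J$ for all sufficiently dominant $\nu$. The formula $\ad(u)(X)=\sum\partial_{u_{(0)}}X\partial_{Su_{(1)}}$ makes $\zD$ a $U$-module algebra. All two-sided ideals are submodules, and $\ad(u)(\ell_\varphi)=\ell_{u\cdot\varphi}$.

Write $P=\sum_{\lambda\in\Gamma}P_\lambda\partial_{k_\lambda}$ with $P_\lambda\in A\otimes U^2\otimes\BF[\Lambda]$. By Theorem \ref{thm:global} each $P_\lambda$ lies in $\Ker p$. Right multiplication by a unit does not affect the assertion, so it suffices to treat each $P_\lambda\partial_{k_{-2\eta}}$ with $\eta$ large. We may thus assume that $V=\ad(U)(P)\subset\Ker p$ is finite-dimensional. (The same reduction is used for another purpose in \cite[Proposition 4.4]{T}.)

By Lemma \ref{lem:kill} we have $\ell_{c_\nu}V\subset J$ for all sufficiently dominant $\nu$. The identity
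\[
\ell_{u\cdot\varphi}\,v=\sum\ad(u_{(0)})\bigl(\ell_\varphi\,\ad(Su_{(1)})(v)\bigr)
\]
shows that $\{\varphi\in A(\nu)\mid\ell_\varphi V\subset J\}$ is a $U$-submodule. It contains $c_\nu$, so it is all of $A(\nu)$.
\end{proof}

\begin{corollary}
For each $w\in W$, the ring $\CS_w^{-1}D$ is the left ring of fractions of $\tilde D$ with respect to $\CS_w$. Moreover, restriction of scalars induces an equivalence $\Mod(\DD)\cong\Mod(\tilde\DD)$.
\end{corollary}
\begin{proof}
The kernel of $\tilde D\to\CS_w^{-1}D$ is $K$. Since $\CS_w$ meets every $A(\nu)$, each element of $K$ is killed on the left by an element of $\CS_w$. This gives the first assertion.

The graded $D$-modules form a full subcategory of the graded $\tilde D$-modules, closed under subquotients. So the induced functor between the quotient categories is fully faithful. It is essentially surjective because, for every graded $\tilde D$-module $M$, the surjection $M\to M/KM$ has torsion kernel.
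\end{proof}

\end{document}
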